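\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{{\mathbb{R}^{d}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fourier multipliers on Besov spaces via finite matrices]{Fourier multipliers on Besov spaces via finite matrices: a short proof of the Rozendaal--Veraar theorem}
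\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B15; Secondary: 42B35, 46B09, 46E40}
\keywords{Operator-valued Fourier multipliers, Besov spaces, type and cotype, $\gamma$-boundedness, discrete Fourier transform}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Rozendaal and Veraar on operator-valued Fourier multipliers between Besov spaces under type and cotype conditions. We obtain the full range of parameters and the same constant.

The proof rests on an identity which writes a multiplier operator with compactly supported symbol, restricted to a large cube, as an average of finite matrices. Each of these is a diagonal matrix of values of the symbol between two scalar unitary matrices. The theory of $\gamma$-radonifying operators is not used, and the symbol is never approximated.
\end{abstract}

\maketitle

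\section{Introduction}

In this paper we study the operators $T_{m}f=\F^{-1}(m\wh{f}\,)$, where $f$ takes values in a Banach space $X$ and the symbol $m$ takes values in the bounded operators from $X$ to a Banach space $Y$. For smooth symbols, the boundedness of $T_{m}$ on Besov spaces was studied by Amann \cite{Amann97} and by Girardi and Weis \cite{GW03}, among others. Rozendaal and Veraar showed in \cite{RV17,RV18} that no smoothness is needed if the integrability exponent is allowed to increase by an amount which is determined by the type of $X$ and the cotype of $Y$. Applications to evolution equations and functional calculus are surveyed in \cite{Rozendaal23}.

Our aim is to give an elementary proof of the main result of \cite{RV17}, which we now state. The Besov spaces and the annuli $I_{k}$ are defined in Section \ref{subsec:Besov}, and type, cotype and the $\gamma$-bound in Section \ref{subsec:Gaussian}.

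\begin{theorem}[Rozendaal--Veraar]\label{thm:intro}
Suppose that the Banach space $X$ has type $p\in[1,2]$ and that the Banach space $Y$ has cotype $q\in[2,\infty]$, and put $\frac1r=\frac1p-\frac1q$. Fix $\sigma\in\R$, $u\in[1,\infty]$ and an $X$-strongly measurable $m:\Rd\to\La(X,Y)$ with
\[
[m]_{\sigma,u}:=\big\|\big(2^{k\sigma}\gamma(m(I_{k}))\big)_{k\in\N_{0}}\big\|_{\ell^{u}}<\infty.
\]
Whenever $s\in\R$ and $v,w\in[1,\infty]$ satisfy $\frac1w\leq\frac1u+\frac1v$, the operator $T_{m}$ has a linear extension
\[
\widetilde{T_{m}}:B^{s}_{p,v}(\Rd;X)\to B^{s+\sigma-d/r}_{q,w}(\Rd;Y)
\]
of norm at most $C[m]_{\sigma,u}$, where $C$ does not depend on $m$.
\end{theorem}

This is proved as Theorem \ref{thm:main}, with the value of $C$ found in \cite[Theorem 4.3]{RV17}.

The core of the theorem is an $L^{p}$-$L^{q}$-estimate for frequencies in a cube. In \cite{RV17} it is obtained by factoring $T_{m}$ through spaces of $\gamma$-radonifying operators. This requires the ideal property of these spaces, the embeddings of Kalton, van Neerven, Veraar and Weis \cite{KNVW08}, and the multiplier theorem of Kalton and Weis \cite{KW16}. The latter only yields a $\gamma$-summing operator in general, so the symbol is first mollified. The passage to Besov spaces then uses a density theorem for functions with prescribed Fourier support and a series of tempered distributions. The later account \cite{Rozendaal23} also relies on $\gamma$-radonifying operators, and we know of no earlier proof which avoids them.

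None of these tools is needed below. We show that, when $m$ is supported in the unit cube, $T_{m}$ acts on the samples of a compactly supported function as an average of finite matrices
\[
U\diag(m(\xi_{k}))\,V^{*},
\]
with $U$ and $V$ scalar and unitary; see \eqref{eq:identity}. Such a matrix is bounded from $\ell^{p}$ to $\ell^{q}$ by the definitions of type, cotype and $\gamma$-boundedness, because unitary matrices preserve Gaussian sums. The formula is exact for measurable symbols, so there is nothing to mollify. Moreover, the resulting estimate holds without any condition on the Fourier support of $f$, and this removes the need for the density theorem.

Several ideas come from earlier work. The order in which we apply the hypotheses, in \eqref{eq:matrix}, is a finite version of the chain of estimates in \cite[Proposition 4.2]{RV17}. Sampling on a lattice and averaging over its translates is the method of \cite[Lemma 2.1]{KNVW08}; we do this in the space and frequency variables simultaneously. The resulting formula is of Floquet--Bloch type, and it is related to the familiar splitting of a Toeplitz matrix into a circulant and a skew-circulant matrix (see e.g.~\cite{Ng03}). Finally, the summation over dyadic blocks is as in \cite[Section 3.2]{RV17}, and the space $B^{s-1}_{p,1}$ on which we construct $\widetilde{T_{m}}$ was used in \cite[Remark 3.3]{RV17} to discuss uniqueness.

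Section \ref{sec:prelim} collects the definitions, together with the only results on Besov spaces that we quote: completeness and the density of the Schwartz functions. Section \ref{sec:multipliers} reduces the problem to a single dyadic block. In Section \ref{sec:type} we prove the estimate for one block, and we deduce Theorem \ref{thm:intro} and its counterpart in the $L^{p}$-scale.

\subsection{Notation and terminology}

We write $\N_{0}=\{0,1,2,\ldots\}$ and fix a dimension $d\geq1$. Banach spaces are complex, and $\La(X,Y)$ consists of the bounded operators from $X$ to $Y$. A map $m:\Rd\to\La(X,Y)$ is \emph{$X$-strongly measurable} if $m(\cdot)x$ is strongly measurable for every $x\in X$, and $m(A):=\{m(\xi)\mid\xi\in A\}$ for $A\subseteq\Rd$.

The norm of the Bochner space $L^{p}(\Rd;X)$ is abbreviated to $\|\cdot\|_{p}$. The symbols $\Sw(\Rd;X)$ and $\Sw'(\Rd;X)$ stand for the Schwartz functions and the tempered distributions with values in $X$. For integrable $f$ we put $\F f(\xi)=\wh{f}(\xi)=\int_{\Rd}\ue^{-2\pi\ui t\cdot\xi}f(t)\,\ud t$.

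For a finite set $\Lambda$ and $x=(x_{j})_{j\in\Lambda}\in X^{\Lambda}$, we let $\|x\|_{\ell^{p}}$ be the $\ell^{p}$-norm of $(\|x_{j}\|)_{j\in\Lambda}$. A scalar matrix $U=(U_{jk})_{j,k\in\Lambda}$ acts on $X^{\Lambda}$ by $(Ux)_{j}=\sum_{k}U_{jk}x_{k}$. Given operators $T_{j}\in\La(X,Y)$, we denote by $\diag(T_{j}):X^{\Lambda}\to Y^{\Lambda}$ the map $x\mapsto(T_{j}x_{j})_{j\in\Lambda}$.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the notions which occur in Theorem \ref{thm:intro}.

\subsection{Besov spaces}\label{subsec:Besov}

Put $I_{0}:=\{\xi\in\Rd\mid|\xi|\leq2\}$ and
\[
I_{k}:=\{\xi\in\Rd\mid 2^{k-1}\leq|\xi|\leq2^{k+1}\}\qquad(k\geq1).
\]
Choose a smooth $\chi\geq0$ on $\R$, supported in $[\frac12,2]$, with $\sum_{k\in\Z}\chi(2^{-k}\lambda)=1$ for $\lambda>0$. Define $\ph_{k}\in\Sw(\Rd)$ by $\wh{\ph_{k}}(\xi)=\chi(2^{-k}|\xi|)$ for $k\geq1$ and $\wh{\ph_{0}}=1-\sum_{k\geq1}\wh{\ph_{k}}$. Thus $\wh{\ph_{k}}$ vanishes outside $I_{k}$.

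For $s\in\R$ and $p,v\in[1,\infty]$, the \emph{Besov space} $B^{s}_{p,v}(\Rd;X)$ consists of those $f\in\Sw'(\Rd;X)$ for which
\[
\|f\|_{B^{s}_{p,v}}:=\big\|\big(2^{ks}\|\ph_{k}\ast f\|_{p}\big)_{k\in\N_{0}}\big\|_{\ell^{v}}<\infty.
\]
It is a Banach space containing $\Sw(\Rd;X)$, and $\Sw(\Rd;X)$ is dense in it if $p,v<\infty$ (see \cite{Amann97} or \cite[Chapter 14]{HNVW3}). It is immediate from the definition that $f\mapsto\ph_{k}\ast f$ is bounded from $B^{s}_{p,v}(\Rd;X)$ to $L^{p}(\Rd;X)$ and, since $\sum_{k\geq 0}2^{-k}<\infty$, that
\begin{equation}\label{eq:embedding}
B^{s}_{p,v}(\Rd;X)\subseteq B^{s-1}_{p,1}(\Rd;X).
\end{equation}

\subsection{Finite Gaussian sums}\label{subsec:Gaussian}

Given a finite set $\Lambda$, let $(\gamma_{j})_{j\in\Lambda}$ be independent complex standard Gaussian variables, and define a norm on $X^{\Lambda}$ by
\[
\|x\|_{\gamma}:=\Big(\mathbb{E}\Big\|\sum_{j\in\Lambda}\gamma_{j}x_{j}\Big\|^{2}\Big)^{1/2}.
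\]
One says that $X$ has \emph{type} $p\in[1,2]$, that $Y$ has \emph{cotype} $q\in[2,\infty]$, and that a nonempty $\mathcal{T}\subseteq\La(X,Y)$ is \emph{$\gamma$-bounded} if, respectively,
\begin{equation}\label{eq:definitions}
\|x\|_{\gamma}\leq\tau_{p,X}\|x\|_{\ell^{p}},\quad
\|y\|_{\ell^{q}}\leq c_{q,Y}\|y\|_{\gamma},\quad
\|\diag(T_{j})x\|_{\gamma}\leq\gamma(\mathcal{T})\|x\|_{\gamma}
\end{equation}
with finite constants independent of $\Lambda$, $x\in X^{\Lambda}$, $y\in Y^{\Lambda}$ and $(T_{j})_{j\in\Lambda}\in\mathcal{T}^{\Lambda}$. We take $\tau_{p,X}$, $c_{q,Y}$ and $\gamma(\mathcal{T})$ to be the best such constants. Letting $\Lambda$ be a singleton shows that $\|T\|\leq\gamma(\mathcal{T})$ for $T\in\mathcal{T}$.

The following standard lemma contains all the probability theory that we need.

\begin{lemma}\label{lem:Gaussian}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[$(1)$]
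\item If $U$ is a scalar unitary matrix indexed by $\Lambda$, then $\|Ux\|_{\gamma}=\|x\|_{\gamma}$ for all $x\in X^{\Lambda}$.
\item If $\mathcal{T}\subseteq\La(X,Y)$ is $\gamma$-bounded, then $\gamma(\mathcal{T}\cup\{0\})=\gamma(\mathcal{T})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sum_{j}\gamma_{j}(Ux)_{j}=\sum_{k}\gamma_{k}'x_{k}$ with $\gamma_{k}'=\sum_{j}U_{jk}\gamma_{j}$. The density of $(\gamma_{j})_{j}$ on $\C^{\Lambda}$ is a multiple of $\ue^{-|z|^{2}}$ and the transpose of $U$ is unitary, so $(\gamma_{k}')_{k}$ has the same distribution as $(\gamma_{k})_{k}$.

(2) A diagonal operator with entries in $\mathcal{T}\cup\{0\}$ can be written as $\diag(T_{j})P$, where $T_{j}\in\mathcal{T}$ and $P$ is a diagonal matrix of zeros and ones. Since $P$ is the average of the unitary matrices $I$ and $2P-I$, part (1) gives $\|Px\|_{\gamma}\leq\|x\|_{\gamma}$.
\end{proof}

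\section{Fourier multipliers}\label{sec:multipliers}

In this section we define multiplier operators and pass from estimates on dyadic blocks to estimates on Besov spaces. The Banach spaces $X$ and $Y$ are arbitrary here.

\subsection{Basic properties}

Let $m:\Rd\to\La(X,Y)$ be $X$-strongly measurable, with $\|m(\cdot)\|$ bounded by a polynomial. For $f\in\Sw(\Rd;X)$ the function $m\wh{f}$ is strongly measurable, as one sees by approximating $\wh{f}$ pointwise by simple functions, and it is integrable. Hence $T_{m}f=\F^{-1}(m\wh{f}\,)$ is the bounded continuous function
\begin{equation}\label{eq:Tm}
T_{m}f(t)=\int_{\Rd}\ue^{2\pi\ui t\cdot\xi}\,m(\xi)\wh{f}(\xi)\,\ud\xi\qquad(t\in\Rd).
\end{equation}
If $m$ vanishes outside a cube $K$, then \eqref{eq:Tm} makes sense for all $f\in L^{1}(\Rd;X)$, and
\begin{equation}\label{eq:trivial}
\sup_{t\in\Rd}\|T_{m}f(t)\|\leq|K|\,\sup_{\xi\in K}\|m(\xi)\|\,\|f\|_{1}.
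\end{equation}

\subsection{From dyadic blocks to Besov spaces}

The next proposition is a variant of \cite[Proposition 3.2]{RV17}. Its hypothesis concerns all Schwartz functions, regardless of their Fourier support, and this shortens the proof.

\begin{proposition}\label{prop:Besov}
Let $p\in[1,\infty)$, $q,u\in[1,\infty]$ and $\beta\in\R$. Let $m:\Rd\to\La(X,Y)$ be $X$-strongly measurable and polynomially bounded, and assume that a nonnegative sequence $a=(a_{k})_{k\in\N_{0}}\in\ell^{u}$ satisfies
\begin{equation}\label{eq:block}
\|T_{\ind_{I_{k}}m}f\|_{q}\leq2^{k\beta}a_{k}\|f\|_{p}\qquad(k\in\N_{0},\ f\in\Sw(\Rd;X)).
\end{equation}
If $s\in\R$ and $v,w\in[1,\infty]$ satisfy $\frac1w\leq\frac1u+\frac1v$, then $T_{m}$ has a linear extension $\widetilde{T_{m}}:B^{s}_{p,v}(\Rd;X)\to B^{s-\beta}_{q,w}(\Rd;Y)$ of norm at most $\|a\|_{\ell^{u}}$.
\end{proposition}

\begin{proof}
Let $S_{k}:L^{p}(\Rd;X)\to L^{q}(\Rd;Y)$ be the continuous extension of $T_{\ind_{I_{k}}m}$. Suppose that $f\in B^{s}_{p,v}(\Rd;X)$ and $g\in\Sw'(\Rd;Y)$ are related by
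\begin{equation}\label{eq:relation}
\ph_{k}\ast g=S_{k}(\ph_{k}\ast f)\qquad(k\in\N_{0}).
\end{equation}
Then \eqref{eq:block}, H\"older's inequality and the monotonicity of the sequence norms give
\begin{equation}\label{eq:Holder}
\|g\|_{B^{s-\beta}_{q,w}}\leq\big\|\big(a_{k}\,2^{ks}\|\ph_{k}\ast f\|_{p}\big)_{k}\big\|_{\ell^{w}}\leq\|a\|_{\ell^{u}}\|f\|_{B^{s}_{p,v}}.
\end{equation}

For $f\in\Sw(\Rd;X)$ the relation \eqref{eq:relation} holds with $g=T_{m}f$, since both sides equal $\F^{-1}(\wh{\ph_{k}}m\wh{f}\,)$. Apply \eqref{eq:Holder} with $(s-1,1,1)$ in place of $(s,v,w)$, a choice which is admissible for every $u$. By density and completeness, $T_{m}$ extends to a bounded operator
\[
\widetilde{T_{m}}:B^{s-1}_{p,1}(\Rd;X)\to B^{s-1-\beta}_{q,1}(\Rd;Y).
\]
With $g=\widetilde{T_{m}}f$, both sides of \eqref{eq:relation} are continuous $L^{q}(\Rd;Y)$-valued functions of $f\in B^{s-1}_{p,1}(\Rd;X)$. So \eqref{eq:relation} holds on this whole space. By \eqref{eq:embedding} it holds in particular for $f\in B^{s}_{p,v}(\Rd;X)$, and \eqref{eq:Holder} is the required bound.
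\end{proof}

\begin{remark}
Since $g=\sum_{k}\ph_{k}\ast g$ in $\Sw'(\Rd;Y)$, the relation \eqref{eq:relation} determines $\widetilde{T_{m}}f$. Hence the extension does not depend on $s$, $v$ or $w$. It also agrees with the one constructed in \cite{RV17}, including for $v=\infty$, because that operator satisfies the same relation.
\end{remark}

\section{Multiplier theorems under type and cotype conditions}\label{sec:type}

In this section we prove Theorem \ref{thm:intro}. Throughout, $X$ has type $p\in[1,2]$, $Y$ has cotype $q\in[2,\infty]$, and $\frac1r=\frac1p-\frac1q$.

\subsection{Symbols with compact support}

The following estimate is the main step.

\begin{proposition}\label{prop:cube}
Let $m:\Rd\to\La(X,Y)$ be $X$-strongly measurable with $\gamma$-bounded range, and suppose that $m$ vanishes outside $[-\frac{L}{2},\frac{L}{2}]^{d}$ for some $L>0$. Then
\[
\|T_{m}f\|_{q}\leq\tau_{p,X}\,c_{q,Y}\,L^{d/r}\,\gamma(m(\Rd))\,\|f\|_{p}\qquad(f\in\Sw(\Rd;X)).
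\]
\end{proposition}

\begin{proof}
Replacing $m$ by $m(L\,\cdot)$ and $f$ by $f(\cdot/L)$ replaces $T_{m}f$ by $(T_{m}f)(\cdot/L)$. This multiplies $\|f\|_{p}$ by $L^{d/p}$ and $\|T_{m}f\|_{q}$ by $L^{d/q}$, so we may assume that $L=1$. Put $Q:=[-\frac12,\frac12)^{d}$ and $M:=\tau_{p,X}c_{q,Y}\gamma(m(\Rd))$.

Fix an odd positive integer $n$ and let $\Lambda:=\{-\frac{n-1}{2},\ldots,\frac{n-1}{2}\}^{d}$. The cubes $j+Q$, $j\in\Lambda$, partition $nQ$. Hence, for integrable $h$,
\begin{equation}\label{eq:tiling}
\int_{nQ}h=\int_{Q}\sum_{j\in\Lambda}h(j+y)\,\ud y
\qquad\text{and}\qquad
\int_{Q}h=n^{-d}\int_{Q}\sum_{k\in\Lambda}h\big(\tfrac{k+\theta}{n}\big)\,\ud\theta.
\end{equation}
For $t,\theta\in Q$ define
\[
U_{t,\theta}:=\big(n^{-d/2}\,\ue^{2\pi\ui(j+t)\cdot(k+\theta)/n}\big)_{j,k\in\Lambda}
\qquad\text{and}\qquad
D_{\theta}:=\diag\big(m\big(\tfrac{k+\theta}{n}\big)\big)_{k\in\Lambda}.
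\]
The matrix $U_{t,\theta}$ is unitary, because the inner product of its rows $j$ and $l$ is
\[
\ue^{2\pi\ui(j-l)\cdot\theta/n}\;n^{-d}\sum_{k\in\Lambda}\ue^{2\pi\ui(j-l)\cdot k/n}=\delta_{jl}.
\]
So \eqref{eq:definitions} and Lemma \ref{lem:Gaussian}(1) show that, for all $t,y,\theta\in Q$ and $x\in X^{\Lambda}$,
\begin{equation}\label{eq:matrix}
\|U_{t,\theta}D_{\theta}U_{y,\theta}^{*}x\|_{\ell^{q}}
\leq c_{q,Y}\|D_{\theta}U_{y,\theta}^{*}x\|_{\gamma}
\leq c_{q,Y}\gamma(m(\Rd))\|x\|_{\gamma}
\leq M\|x\|_{\ell^{p}}.
\end{equation}

Now let $f_{n}:=\ind_{nQ}f$, and consider the vectors of samples
\[
F(y):=\big(f(j+y)\big)_{j\in\Lambda},\quad
H(\theta):=\big(\wh{f_{n}}\big(\tfrac{k+\theta}{n}\big)\big)_{k\in\Lambda},\quad
G(t):=\big(T_{m}f_{n}(j+t)\big)_{j\in\Lambda}
\]
for $y,\theta,t\in Q$. Apply the first formula in \eqref{eq:tiling} to the integral defining $\wh{f_{n}}$, and the second to the integral \eqref{eq:Tm} defining $T_{m}f_{n}$. This gives
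\[
H(\theta)=n^{d/2}\int_{Q}U_{y,\theta}^{*}F(y)\,\ud y
\qquad\text{and}\qquad
G(t)=n^{-d/2}\int_{Q}U_{t,\theta}D_{\theta}H(\theta)\,\ud\theta,
\]
and therefore
\begin{equation}\label{eq:identity}
G(t)=\int_{Q}\int_{Q}U_{t,\theta}D_{\theta}U_{y,\theta}^{*}F(y)\,\ud y\,\ud\theta\qquad(t\in Q).
\end{equation}
Since $|Q|=1$, it follows from \eqref{eq:identity}, \eqref{eq:matrix}, H\"older's inequality and \eqref{eq:tiling} that
\[
\|T_{m}f_{n}\|_{L^{q}(nQ;Y)}\leq\sup_{t\in Q}\|G(t)\|_{\ell^{q}}\leq M\int_{Q}\|F(y)\|_{\ell^{p}}\,\ud y\leq M\|f\|_{p}.
\]

Finally, let $n\to\infty$. Then $f_{n}\to f$ in $L^{1}(\Rd;X)$, so $T_{m}f_{n}\to T_{m}f$ uniformly by \eqref{eq:trivial}. Hence $\|T_{m}f\|_{L^{q}(B;Y)}\leq M\|f\|_{p}$ for every ball $B\subseteq\Rd$, which proves the proposition.
\end{proof}

\subsection{Multipliers on Besov spaces and on $L^{p}$-spaces}

We can now prove Theorem \ref{thm:intro}, with an explicit constant.

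\begin{theorem}\label{thm:main}
Let $\sigma\in\R$ and $u\in[1,\infty]$, and let $m:\Rd\to\La(X,Y)$ be $X$-strongly measurable with $[m]_{\sigma,u}<\infty$. If $s\in\R$ and $v,w\in[1,\infty]$ satisfy $\frac1w\leq\frac1u+\frac1v$, then $T_{m}$ has a linear extension $\widetilde{T_{m}}$ with
\[
\|\widetilde{T_{m}}\|_{\La(B^{s}_{p,v}(\Rd;X),\,B^{s+\sigma-d/r}_{q,w}(\Rd;Y))}\leq4^{d/r}\,\tau_{p,X}\,c_{q,Y}\,[m]_{\sigma,u}.
\]
\end{theorem}

\begin{proof}
For $\xi\in I_{k}$ we have $\|m(\xi)\|\leq2^{-k\sigma}[m]_{\sigma,u}$ and $1\leq2^{k}\leq2(1+|\xi|)$, so $m$ is polynomially bounded. The symbol $\ind_{I_{k}}m$ vanishes outside $[-2^{k+1},2^{k+1}]^{d}$, and its range has $\gamma$-bound $\gamma(m(I_{k}))$ by Lemma \ref{lem:Gaussian}(2). Proposition \ref{prop:cube} with $L=2^{k+2}$ therefore yields \eqref{eq:block} with
\[
\beta=\tfrac{d}{r}-\sigma\qquad\text{and}\qquad a_{k}=4^{d/r}\,\tau_{p,X}\,c_{q,Y}\,2^{k\sigma}\gamma(m(I_{k})).
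\]
Now apply Proposition \ref{prop:Besov}.
\end{proof}

Because Proposition \ref{prop:cube} places no condition on the Fourier support of $f$, it also gives the $L^{p}$-$L^{q}$-result \cite[Theorem 4.6]{RV17} directly, without homogeneous Besov spaces. For $k\in\Z$ put $A_{k}:=\{\xi\in\Rd\mid2^{k-1}<|\xi|\leq2^{k}\}$.

\begin{corollary}\label{cor:LpLq}
Let $m:\Rd\setminus\{0\}\to\La(X,Y)$ be $X$-strongly measurable with
\[
\Gamma:=\sum_{k\in\Z}2^{kd/r}\gamma(m(A_{k}))<\infty.
\]
Then the integral \eqref{eq:Tm} converges for all $f\in\Sw(\Rd;X)$, and $T_{m}$ has a unique bounded extension from $L^{p}(\Rd;X)$ to $L^{q}(\Rd;Y)$, of norm at most $2^{d/r}\tau_{p,X}c_{q,Y}\Gamma$.
\end{corollary}

\begin{proof}
We have $\|m(\xi)\|\leq\Gamma$ for $|\xi|>1$, and $\sum_{k\leq0}2^{kd}\sup_{\xi\in A_{k}}\|m(\xi)\|\leq\Gamma$ since $r\geq1$. Hence $m\wh{f}$ is integrable for $f\in\Sw(\Rd;X)$, and $T_{m}f=\sum_{k\in\Z}T_{\ind_{A_{k}}m}f$ pointwise. By Lemma \ref{lem:Gaussian}(2) and Proposition \ref{prop:cube} with $L=2^{k+1}$,
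\[
\|T_{m}f\|_{q}\leq\sum_{k\in\Z}\|T_{\ind_{A_{k}}m}f\|_{q}\leq2^{d/r}\tau_{p,X}c_{q,Y}\Gamma\,\|f\|_{p}.
\]
The density of $\Sw(\Rd;X)$ in $L^{p}(\Rd;X)$ completes the proof.
\end{proof}

\end{document}
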